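\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\alph*)}}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{informal}{Main Result (informal)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
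\newcommand{\cDC}{c_{\mathrm{Cov}}}
\newcommand{\cLP}{c_{\mathrm{LPPL}}}
\newcommand{\cLI}{c_{\mathrm{LI}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diam}{diam}

\title{Sharp rates and a Dobrushin-type criterion\\ for locality and stability of the Gibbs state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Capel, Moscolari, Teufel and Wessel proved that uniform decay of correlations, uniform stability against local perturbations (LPPL) and local indistinguishability are equivalent for quantum Gibbs states. Each of their implications reduces the decay rate. We show that, for short-range interactions at any temperature, the optimal exponential rates obey $\cDC\le\cLP\le\cLI\le2\cDC$, and that the factor $2$ is attained. The proof uses a quantum belief propagation with a Gaussian filter, which is as local as the interaction itself.

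We then establish all three properties, and uniqueness of the KMS state, whenever $\beta\sup_x\sum_{Z\ni x}\abs Z^2\norm{\Psi(Z)}$ is below a universal constant. This proves the high-temperature conjecture of the same authors, with a prefactor linear in the smaller support and with an LPPL bound independent of the strength of the perturbation. An example shows that the dependence on the supports cannot be removed.
\end{abstract}

\section{Introduction}

A thermal state of a quantum spin system can be local in several senses. It has \emph{decay of correlations} if distant observables are almost uncorrelated. \emph{Local perturbations perturb locally} (LPPL) if a change of the Hamiltonian in one region is hardly visible far from that region. \emph{Local indistinguishability} holds if the sites far from an observable can be deleted without much effect on its expectation value. Building on \cite{KGK,BK}, Capel, Moscolari, Teufel and Wessel~\cite{CMTW} showed that the three properties imply one another when they are required uniformly over subvolumes. We sharpen this equivalence, and we prove the conjecture from~\cite{CMTW} that makes it applicable at high temperature.

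Consider an interaction $\Psi$ whose terms decay like $\e^{-b\diam Z}$. The three implications in~\cite{CMTW} turn an exponential rate $c$ into rates below
\[
 \frac{c\,c_{\mathrm{QBP}}}{c+c_{\mathrm{QBP}}},\qquad \frac{bc}{b+c},\qquad\text{and}\qquad\frac{bc}{2b+c},
\]
respectively. Here $c_{\mathrm{QBP}}<b$ measures the locality of quantum belief propagation (QBP)~\cite{Hastings,Kim}, and it tends to zero as $\beta\to\infty$. Later versions of the equivalence, for long-range interactions~\cite{MSAC} and for infinite fermionic systems~\cite{Becker}, also lose decay along the way.

The equivalence needs one of the three properties as an input. Conjecture~12 of~\cite{CMTW} asserts that all short-range interactions of bounded norm satisfy
\begin{equation}\label{eq:conj}
 \Cov_\Lambda(X;Y)\le C\,\abs X^n\,\abs Y^n\,\e^{-c\,d(X,Y)}
\end{equation}
at high temperature, in any dimension. For finite-range interactions this follows from~\cite{KGK}. Beyond finite range, the expansion methods of \cite{FU,BCP,KKS} give prefactors exponential in the sizes of the supports; see also \cite[Remark~14]{CMTW} and~\cite{MSAC}. They also need $\norm{\Psi(Z)}$ to be exponentially small in the cardinality $\abs Z$, which decay in the diameter does not imply in dimension $\nu\ge2$. An exponential weight in $\abs Z$ also appears in the high-temperature uniqueness theorems for KMS states in \cite{BR,FU,DPV}.

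\begin{informal}\leavevmode
\begin{enumerate}
\item For a short-range interaction and any $\beta>0$, the optimal rates of the three uniform properties, capped at $b$, satisfy $\cDC\le\cLP\le\cLI\le2\cDC$. The factor $2$ is optimal. Moreover, decay of correlations and LPPL are equivalent for each single Hamiltonian, with no uniformity assumption.
\item If $\beta\sup_x\sum_{Z\ni x}\abs Z^2\norm{\Psi(Z)}$ is below a universal constant, then all three properties hold and the KMS state is unique.
\item The conjectured bound \eqref{eq:conj} is true for every $n>0$. For $\nu\ge2$ it is false for $n=0$.
\end{enumerate}
\end{informal}

The main tool for (a) is a QBP generator whose time integral has Gaussian tails. Such tails beat the exponential growth of the Lieb-Robinson bound at every temperature. This also extends the step from decay of correlations to LPPL to interaction norms with arbitrarily slow polynomial decay.

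For (b) we use a Lindbladian that leaves the Gibbs state invariant, of the type constructed in~\cite{CKG,DLL}, and we show that it contracts the oscillations of an observable. This strategy goes back to \cite{Dobrushin,MZ}. The closest earlier work is that of Rouz\'e, Stilck Fran\c ca and Alhambra~\cite{RFA}, who carried it out for non-commuting Hamiltonians of finite range or with power-law decay of exponent larger than $4\nu+2$. Since rapid mixing is known to lead to clustering and stability~\cite{KE,CLMP}, their argument could presumably be adapted to give \eqref{eq:conj} with some $n$ and $c$. Related contraction criteria appear in~\cite{BLMT,RF}, and few-body interactions without geometry are treated by imaginary-time expansions in~\cite{Bergamaschi,BDP}. Our new ingredient is a second-order Lieb-Robinson bound, Lemma~\ref{lem:second}. It needs neither a truncation to balls nor an expansion. This is what permits terms of unbounded size with a polynomial weight, preserves the decay of the interaction, and gives a threshold independent of the lattice and of the local dimension.

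\subsection{Organization of the paper}

Section~\ref{sec:setup} fixes the notation and Section~\ref{sec:results} states the results. The Gaussian QBP is constructed in Section~\ref{sec:qbp}. Sections~\ref{sec:lppl}, \ref{sec:li} and~\ref{sec:dc} each prove one of the three inequalities between the rates. Section~\ref{sec:high} proves the high-temperature criterion, and Section~\ref{sec:example} contains the counterexample for $n=0$.

\section{Mathematical setup and decay rates}\label{sec:setup}

Each site of $\Z^\nu$ carries the Hilbert space $\mathbb C^D$ with $D\ge2$, and $d$ is the $\ell^1$-distance. We write $\Lambda\Subset\Z^\nu$ for finite sets, $\alg_X$ for the operators supported in $X$, and $X_r=\{x\in\Lambda: d(x,X)\le r\}$. An interaction assigns a self-adjoint $\Psi(Z)\in\alg_Z$ to each non-empty $Z\Subset\Z^\nu$, and $H_\Lambda=\sum_{Z\subset\Lambda}\Psi(Z)$. A \emph{decay function} is a non-increasing $F\colon[0,\infty)\to(0,1]$ with $F(0)=1$ and $F(r+s)\ge F(r)F(s)$. Examples are $\e^{-br}$ and $(1+r)^{-\alpha}$. We use the norm of~\cite{CMTW},
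\[
 \norm\Psi_F=\sup_x\sum_{Z\ni x}\frac{\abs Z\,\norm{\Psi(Z)}}{F(\diam Z)} .
\]
For $F(r)=\e^{-br}$ we write $\norm\Psi_b$, and $\Psi$ is \emph{short-range} if this is finite for some $b>0$.

For self-adjoint $H\in\alg_\Lambda$ let $\omega_H(A)=\Tr(\e^{-\beta H}A)/\Tr\e^{-\beta H}$ and $\tau^H_z(A)=\e^{\I zH}A\e^{-\I zH}$. We abbreviate $\omega_\Lambda=\omega_{H_\Lambda}$ and $\Cov_\Lambda(A,B)=\omega_\Lambda(AB)-\omega_\Lambda(A)\omega_\Lambda(B)$. The supremum of $\abs{\Cov_\Lambda(A,B)}$ over $A\in\alg_X$ and $B\in\alg_Y$ of norm at most one is denoted $\Cov_\Lambda(X;Y)$.

\subsection{The three rates}

\begin{definition}\label{def:rates}
Fix $\beta>0$, $b>0$ and an interaction with $\norm\Psi_b<\infty$. A number $c\in[0,b)$ is a rate of uniform decay of correlations, of uniform LPPL, or of local indistinguishability if, respectively,
\begin{align*}
 \Cov_\Lambda(X;Y)&\le C\,\abs X^n\abs Y^n\,\e^{-c\,d(X,Y)},\\
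 \abs{\omega_{H_\Lambda+V}(B)-\omega_\Lambda(B)}&\le h(\norm V)\,\norm B\,\abs X^n\abs Y^n\,\e^{-c\,d(X,Y)},\\
 \abs{\omega_\Lambda(B)-\omega_{\Lambda'}(B)}&\le C\,\norm B\,\abs Y^n\,\e^{-c\,d(Y,\Lambda\setminus\Lambda')}
\end{align*}
for some constants $C,n\ge0$ and some non-decreasing function $h$. The bounds must hold for all $X,Y\subset\Lambda\Subset\Z^\nu$, all $Y\subset\Lambda'\subset\Lambda$, all self-adjoint $V\in\alg_X$ and all $B\in\alg_Y$. The suprema of these rates are $\cDC$, $\cLP$ and $\cLI$.
\end{definition}

The value $c=0$ is always a rate, so the three numbers lie in $[0,b]$.

\subsection{Oscillations}

The oscillation of $A$ at a site $x$ is
\[
 \delta_x(A)=\sup\bigl\{\norm{UAU^*-A}:U\in\alg_{\{x\}}\text{ unitary}\bigr\},
\]
and $\delta(A)$ is the vector with these entries. Inequalities between vectors are meant entrywise. Let $E_S$ be the normalized partial trace over $S$, that is, the average over conjugations by independent Haar unitaries on the sites of $S$. Conjugation by a single-site unitary leaves $\delta(A)$ unchanged, so $\delta(E_SA)\le\delta(A)$. We also have the Leibniz rule $\delta(AB)\le\norm B\,\delta(A)+\norm A\,\delta(B)$. Tracing out one site at a time, and using $[O,E_SA]=0$ for $O\in\alg_S$, gives
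\begin{equation}\label{eq:osc}
 \norm{A-E_SA}\le\sum_{x\in S}\delta_x(A),\qquad \norm{[O,A]}\le2\norm O\sum_{x\in S}\delta_x(A).
\end{equation}

The interaction enters through two symmetric matrices,
\[
 J_{xy}=\sum_{Z\ni x,y}\norm{\Psi(Z)}\qquad\text{and}\qquad\tilde J_{xy}=\sum_{Z\ni x,y}\abs Z\,\norm{\Psi(Z)} .
\]
The matrix norm $\norm M_F=\sup_x\sum_y\abs{M_{xy}}/F(d(x,y))$ is submultiplicative, and $\norm J_F\le\norm\Psi_F$. For symmetric $M$ with non-negative entries,
\begin{equation}\label{eq:matrix}
 M(X,Y):=\sum_{x\in X}\sum_{y\in Y}M_{xy}\le\min\{\abs X,\abs Y\}\,\norm M_F\,F(d(X,Y)).
\end{equation}

\section{General results and applications}\label{sec:results}

\subsection{Short-range systems at any temperature}

\begin{theorem}[Sharp equivalence]\label{thm:rates}
For every $\nu$, every $\beta>0$ and every interaction with $\norm\Psi_b<\infty$,
\[
 \cDC\le\cLP\le\cLI\le2\,\cDC .
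\]
\end{theorem}

\begin{remark}[Optimality]
Take the Ising chain $\Psi(\{x,x+1\})=-\sigma^3_x\sigma^3_{x+1}$, let $\e^{-m}=\tanh\beta$, and choose $b>2m$. Testing with $V=\sigma_x^3$ and $B=\sigma_y^3$ gives $\cLP\le m$. For $Y=\{y_1<\dots<y_k\}$, the spin at $y_1$ is uniformly distributed, and it and the products $\sigma^3_{y_i}\sigma^3_{y_{i+1}}$ are independent. The $i$-th product has mean $\e^{-m(y_{i+1}-y_i)}$ if $[y_i,y_{i+1}]\subset\Lambda$, and mean zero otherwise. Passing to $\Lambda'$ can change this mean only if $y_{i+1}-y_i\ge2d(Y,\Lambda\setminus\Lambda')$. Hence $\cLI\ge2m$, and Theorem~\ref{thm:rates} forces $\cDC=\cLP=m$ and $\cLI=2m$. So the first and the last inequality are attained. We do not know whether the first can be strict.
\end{remark}

The equivalence of decay of correlations and LPPL for a single Hamiltonian holds for every decay function. It is the content of Theorems~\ref{thm:lppl} and~\ref{thm:converse}.

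\subsection{General interactions at high temperature}

\begin{theorem}[Dobrushin-type criterion]\label{thm:high}
There are universal constants $\eps_0,C>0$ with the following property. Suppose that
\begin{equation}\label{eq:small}
 \beta\,\sup_x\sum_{Z\ni x}\abs Z^2\,\norm{\Psi(Z)}\le\eps_0,
\end{equation}
and let $G=\sum_{k\ge0}\bigl(\beta\tilde J/(2\eps_0)\bigr)^k$, a symmetric matrix with row sums at most $2$. Let $\Lambda\Subset\Z^\nu$ and $X\subset\Lambda$.
\begin{enumerate}
\item For all $A,B\in\alg_\Lambda$,
\[
 \abs{\Cov_\Lambda(A,B)}\le C\sum_{x,y}\delta_x(A)\,G_{xy}\,\delta_y(B).
\]
\item For all $B\in\alg_\Lambda$ and all self-adjoint $V\in\alg_X$, of arbitrary norm,
\[
 \abs{\omega_{H_\Lambda+V}(B)-\omega_\Lambda(B)}\le C\,\abs X\sum_{x\in X}\sum_yG_{xy}\,\delta_y(B).
\]
\item For all $B\in\alg_{\Lambda\setminus X}$,
\[
 \abs{\omega_\Lambda(B)-\omega_{\Lambda\setminus X}(B)}\le C\sum_{x\in X}\sum_yG_{xy}\,\delta_y(B).
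\]
\item The infinite-volume dynamics exists and has exactly one $\beta$-KMS state.
\end{enumerate}
\end{theorem}

The proof does not use the metric, so $\Z^\nu$ may be replaced by any countable set. Part (a) has the form of F\"ollmer's covariance estimate for classical systems~\cite{Follmer}. Bounds that are uniform in $\norm V$, as in (b), are studied under the name strong LPPL in~\cite{TFIM}.

\begin{corollary}\label{cor:high}
Consider one of the following two classes.
\begin{enumerate}
\item \emph{Short-range interactions:} $\norm\Psi_b\le C_{\mathrm{int}}$. Fix any $c\in(0,b)$ and put
\[
 \zeta(X,Y)=\min\{\abs X,\abs Y\}\,\e^{-c\,d(X,Y)}.
\]
\item \emph{Long-range $k$-body interactions:} $\Psi(Z)=0$ for $\abs Z>k$, and $J_{xy}\le C_{\mathrm{int}}(1+d(x,y))^{-a}$ for some $a>\nu$. Put
\[
 \zeta(X,Y)=\sum_{x\in X}\sum_{y\in Y}(1+d(x,y))^{-a}.
\]
\end{enumerate}
There is $\beta^*>0$, depending only on $\nu$ and the listed parameters, such that for $\beta\le\beta^*$ and all $\Lambda,\Lambda',X,Y,V,B$ as in Definition~\ref{def:rates},
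\begin{align*}
 \Cov_\Lambda(X;Y)&\le C\,\zeta(X,Y),\\
 \abs{\omega_{H_\Lambda+V}(B)-\omega_\Lambda(B)}&\le C\,\norm B\,\abs X\,\zeta(X,Y),\\
 \abs{\omega_\Lambda(B)-\omega_{\Lambda'}(B)}&\le C\,\norm B\,\zeta(\Lambda\setminus\Lambda',Y),
\end{align*}
with a universal constant $C$. In particular, Conjecture~12 of~\cite{CMTW} is true.
\end{corollary}

\begin{proof}
Since $\delta(B)\le2\norm B1_Y$ for $B\in\alg_Y$, it suffices to verify \eqref{eq:small} and $G(X,Y)\le2\zeta(X,Y)$.

In case (a), $\abs Z\le(1+\diam Z)^\nu$ gives $\norm{\tilde J}_F\le C_{\mathrm{int}}\sup_{r\ge0}(1+r)^\nu\e^{-(b-c)r}$ for $F(r)=\e^{-cr}$. Once $\beta\norm{\tilde J}_F\le\eps_0$, we have \eqref{eq:small} and $\norm G_F\le2$, and \eqref{eq:matrix} applies.

In case (b), let $f_{xy}=(1+d(x,y))^{-a}$. For every $z$, one of $d(x,z)$ and $d(z,y)$ is at least $d(x,y)/2$. Hence $(f^2)_{xy}\le C_ff_{xy}$ with $C_f=2^{a+1}\sum_zf_{0z}$. Also $\tilde J_{xy}\le kC_{\mathrm{int}}f_{xy}$. So $\beta kC_{\mathrm{int}}C_f\le\eps_0$ implies \eqref{eq:small} and $G_{xy}\le2f_{xy}$.
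\end{proof}

A single Ising bond between two distant sites shows that the covariance bound cannot hold with a rate above $b$ or an exponent above $a$. Case (b) removes the factor $\e^{(\abs X+\abs Y)/k}$ from the bounds of \cite{KKS,MSAC}. In case (a), interpolation with the trivial bound $\Cov_\Lambda(X;Y)\le2$ gives \eqref{eq:conj} for every $n\in(0,1]$, with rate $nc$. The endpoint $n=0$ fails.

\begin{theorem}[A prefactor is necessary]\label{thm:example}
Let $\nu\ge2$ and $b>0$. There is a qubit interaction with $\norm\Psi_b\le2$ such that, for every $\beta>0$ and every $r$,
\[
 \sup\bigl\{\Cov_\Lambda(X;Y):X,Y\subset\Lambda\Subset\Z^\nu,\ d(X,Y)\ge r\bigr\}\ge1 .
\]
\end{theorem}

\begin{remark}
Dobrushin's theorem for classical systems needs only the weight $\abs Z$ in place of $\abs Z^2$ in \eqref{eq:small}. We have not been able to reach that weight for quantum systems. For the classes in Corollary~\ref{cor:high}, the extra factor affects only the value of $\beta^*$.
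\end{remark}

In Sections~\ref{sec:qbp} to~\ref{sec:high} we set $\beta=1$. The general case follows on replacing $\Psi$ and $V$ by $\beta\Psi$ and $\beta V$.

\section{Quantum belief propagation with a Gaussian filter}\label{sec:qbp}

For two Hamiltonians $H,H'$ with dynamics $\tau,\tau'$, Duhamel's formula reads
\begin{equation}\label{eq:duhamel}
 \tau'_t(A)-\tau_t(A)=\I\int_0^t\tau'_{t-u}\bigl([H'-H,\tau_u(A)]\bigr)\dd u .
\end{equation}
If $H'=UHU^*$ with $U$ unitary, then $U\tau_t(A)U^*=\tau_t'(UAU^*)$, and therefore
\begin{equation}\label{eq:duhamelU}
 U\tau_t(A)U^*-\tau_t(A)=\tau'_t(UAU^*-A)+\I\int_0^t\tau'_{t-u}\bigl([H'-H,\tau_u(A)]\bigr)\dd u .
\end{equation}
Call $H\in\alg_\Lambda$ \emph{admissible} if $H=\sum_{Z\subset\Lambda}h_Z$ with self-adjoint $h_Z\in\alg_Z$ and $\norm{h_Z}\le\norm{\Psi(Z)}$. If $H$ is admissible and $U\in\alg_{\{x\}}$ is unitary, then $H'=UHU^*$ is admissible, and
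\begin{equation}\label{eq:WZ}
 H'-H=\sum_{Z\ni x}W_Z,\qquad W_Z\in\alg_Z,\quad\norm{W_Z}\le2\norm{\Psi(Z)} .
\end{equation}
We use the Lieb-Robinson bound \cite{LR,HK} in the following form.

\begin{lemma}\label{lem:LR}
Let $H$ be admissible, $A\in\alg_\Lambda$, $V\in\alg_X$ self-adjoint, and $s,t\in\R$. Then
\[
 \delta(\tau^H_t(A))\le\e^{4\abs tJ}\delta(A)\qquad\text{and}\qquad\delta(\tau_t^{H+sV}(V))\le2\norm V\,\e^{4\abs tJ}1_X .
\]
\end{lemma}

\begin{proof}
By symmetry we take $t\ge0$. From \eqref{eq:duhamelU}, \eqref{eq:WZ} and \eqref{eq:osc},
\[
 \delta_x(\tau_t(A))\le\delta_x(A)+4\int_0^t\sum_yJ_{xy}\,\delta_y(\tau_u(A))\dd u .
\]
Iteration gives the first bound. For the dynamics of $H+sV$ the same inequality holds at every $x\notin X$, because there $UVU^*=V$. At $x\in X$ we have $\delta_x(\tau_t(V))\le2\norm V$. Thus for $A=V$ the inequality holds at all sites with $2\norm V1_X$ in place of $\delta(A)$, and we iterate again.
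\end{proof}

Let $g(z)=(2\pi)^{-1/2}\e^{-z^2/2}$ and $p(t)=\e^{1/8}\int_{\abs t}^\infty g(u)\dd u$. Then $\int p=\e^{1/8}\sqrt{2/\pi}<1$.

\begin{proposition}[Gaussian QBP]\label{prop:qbp}
For self-adjoint $H,V\in\alg_\Lambda$ there is $\eta\in\alg_\Lambda$ such that $\omega_{H+V}(A)=\omega_H(\eta^*A\eta)$ for all $A$, and
\[
 \norm{\eta-1}\le\e^{2\norm V}-1,\qquad\delta_x(\eta)\le\e^{2\norm V}\sup_{s\in[0,1]}\int_\R p(t)\,\delta_x\bigl(\tau^{H+sV}_t(V)\bigr)\dd t .
\]
\end{proposition}

As in Hastings' original construction~\cite{Hastings}, the generator below is not self-adjoint. This freedom allows the faster filter.

\begin{proof}
Fix $s$, and write $H_s=H+sV$ and $\tau=\tau^{H_s}$. The function $\Phi(z)=\int_0^z\tau_u(V)\dd u$ is entire and grows at most linearly in horizontal strips. It satisfies $\Phi(z)^*=\Phi(\bar z)$ and $\tau_\I(\Phi(z))=\Phi(z+\I)-\Phi(\I)$. Define
\[
 K_s=-\I\int_\R g(t)\,\Phi(t+\I/2)\dd t=-\I\int_\R g(t-\I/2)\int_0^t\tau_u(V)\dd u\dd t,
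\]
where the second form comes from shifting the contour. The first form gives
\[
 K_s+\tau_\I(K_s^*)=-\I\,\Phi(\I)=\int_0^1\e^{-uH_s}V\e^{uH_s}\dd u .
\]
Multiplying by $\e^{-H_s}$ on the right, we obtain $\frac{\mathrm d}{\mathrm ds}\e^{-H_s}=-K_s\e^{-H_s}-\e^{-H_s}K_s^*$. Since $\abs{g(t-\I/2)}=\e^{1/8}g(t)$, the second form gives $\norm{K_s}\le\norm V$ and $\delta_x(K_s)\le\int p(t)\,\delta_x(\tau_t(V))\dd t$.

Let $\xi_s$ solve $\frac{\mathrm d}{\mathrm ds}\xi_s=-K_s\xi_s$ with $\xi_0=1$. Then $\e^{-H_s}=\xi_s\e^{-H}\xi_s^*$. The Dyson series and the Leibniz rule give $\norm{\xi_1-1}\le\e^{\norm V}-1$ and $\delta_x(\xi_1)\le\e^{\norm V}\sup_s\delta_x(K_s)$. Finally put $\eta=(\Tr\e^{-H}/\Tr\e^{-H-V})^{1/2}\,\xi_1$. The scalar factor lies between $\e^{-\norm V/2}$ and $\e^{\norm V/2}$, so the bounds follow.
\end{proof}

Combined with Lemma~\ref{lem:LR}, the proposition controls $\eta$ by the symmetric matrix
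\begin{equation}\label{eq:M}
 M=\int_\R p(t)\,\e^{4\abs tJ}\dd t,\qquad\norm M_F\le\int_\R p(t)\,\e^{4\abs t\,\norm\Psi_F}\dd t<\infty .
\end{equation}
The last integral converges however large $\norm\Psi_F$ is, and hence at every temperature.

\section{LPPL from decay of correlations, and conversely}\label{sec:lppl}

Both theorems in this section concern one fixed volume $\Lambda$.

\begin{theorem}\label{thm:lppl}
Let $\norm\Psi_F<\infty$ for a decay function $F$. Let $V\in\alg_X$ be self-adjoint, $B\in\alg_Y$, and $0=r_0<r_1<\dots<r_m<d(X,Y)$. Then
\begin{multline*}
 \abs{\omega_{H_\Lambda+V}(B)-\omega_\Lambda(B)}\le C\,\norm V\,\e^{4\norm V}\,\norm B\,\abs X\\
 \times\Bigl(\Cov_\Lambda(X;Y)+\sum_{k=1}^mF(r_{k-1})\Cov_\Lambda(X_{r_k};Y)+F(r_m)\Bigr),
\end{multline*}
where $C$ depends only on $\norm\Psi_F$.
\end{theorem}

\begin{remark}[Short-range and long-range versions]
Let $F(r)=\e^{-br}$, let $c<b$ be a rate of decay of correlations, and write $d=d(X,Y)$. Choose $r_k=k$ and $m=d-1$, and use $\abs{X_k}\le\abs X(2k+1)^\nu$. Since $\sum_k\e^{-bk}(2k+1)^{n\nu}\e^{-c(d-k)}\le C\e^{-cd}$, LPPL holds with the same rate $c$. This proves $\cDC\le\cLP$.

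Now let $F(r)=(1+r)^{-\alpha}$ with any $\alpha>0$, and suppose that $\Cov_\Lambda(X;Y)\le C\abs X^n\abs Y^n(1+d)^{-\gamma}$ with $n>0$. Dyadic radii up to $\frac12d^{\min\{1,\gamma/(n\nu)\}}$ give LPPL with every exponent below $\min\{\alpha,\gamma,\alpha\gamma/(n\nu)\}$. This covers two-body interactions decaying like $r^{-a}$ for all $a>\nu$, at all temperatures. The corresponding step in \cite{CMTW} requires $\alpha>\nu$, and the one in \cite{MSAC} requires $a>2\nu$ or high temperature.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:lppl}]
Take $\eta$ from Proposition~\ref{prop:qbp}. By Lemma~\ref{lem:LR}, \eqref{eq:M} and \eqref{eq:matrix},
\begin{equation}\label{eq:tail}
 \sum_{y\notin X_r}\delta_y(\eta)\le2\,\norm V\,\e^{2\norm V}\,\norm M_F\,\abs X\,F(r).
\end{equation}
Let $N=\eta^*\eta-1$. Then $\omega_\Lambda(N)=0$, so
\[
 \omega_{H_\Lambda+V}(B)-\omega_\Lambda(B)=\omega_\Lambda(\eta^*[B,\eta])+\Cov_\Lambda(N,B).
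\]
Since $Y\cap X_{r_m}=\emptyset$, the first term is bounded as claimed by \eqref{eq:osc} and \eqref{eq:tail}. For the second, put $N_r=E_{\Lambda\setminus X_r}N\in\alg_{X_r}$. We have $\norm{N_0}\le\e^{4\norm V}-1\le4\norm V\e^{4\norm V}$. The Leibniz rule, \eqref{eq:osc} and \eqref{eq:tail} give $\norm{N-N_r}\le C\norm V\e^{4\norm V}\abs XF(r)$. It remains to insert
\[
 N=N_0+\sum_{k=1}^m(N_{r_k}-N_{r_{k-1}})+(N-N_{r_m})
\]
into the covariance, using the trivial bound for the last piece.
\end{proof}

The definition of LPPL does not require $h(v)$ to vanish as $v\to0$. The next lemma supplies a bound on the linear response nonetheless.

\begin{lemma}\label{lem:response}
Let $H,W$ be self-adjoint, let $\norm W,\norm B,\abs{z_0}\le1$, and put $\psi(s)=\omega_{H+sW}(B)-z_0$. If $\abs\psi\le\mu$ on $[-1,1]$, then $\abs{\psi'(0)}\le C_\theta\,\mu^{1-\theta}$ for every $\theta\in(0,1)$, where $C_\theta$ depends only on~$\theta$.
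\end{lemma}

\begin{proof}
The Dyson series and H\"older's inequality for Schatten norms give
\[
 \abs{\Tr(\e^{-H-zW}B)-\Tr(\e^{-H}B)}\le(\e^{\abs z}-1)\Tr\e^{-H},
\]
and the same holds with $1$ in place of $B$. So $\psi$ is analytic and bounded by $4$ on the disc $\abs z\le1/3$. In either half-disc, the harmonic measure of the real diameter is at least $1-\theta$ at all points with $\abs z\le\varrho$, for some $\varrho=\varrho(\theta)>0$. The two-constants theorem gives $\abs{\psi(z)}\le4^\theta\mu^{1-\theta}$ for $\abs z\le\varrho$. Cauchy's estimate finishes the proof.
\end{proof}

\begin{theorem}\label{thm:converse}
Let $\norm\Psi_F<\infty$ and let $X,Y\subset\Lambda$ be disjoint. Suppose that $\abs{\omega_{H_\Lambda+V}(B)-\omega_\Lambda(B)}\le\mu$ for all self-adjoint $V\in\alg_X$ and all $B\in\alg_Y$ of norm at most one. Then, for $\theta\in(0,1)$,
\[
 \Cov_\Lambda(X;Y)\le2C_\theta\,\mu^{1-\theta}+C\,\abs X\,F(d(X,Y))^{\kappa},\qquad\kappa=\min\{1,1/\norm\Psi_F\},
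\]
where $C$ depends only on $\norm\Psi_F$.
\end{theorem}

The proof compares the covariance with the linear response by means of the Lieb-Robinson bound. A comparison of this kind is used in the opposite direction in~\cite{MSAC}.

\begin{proof}
Let $A\in\alg_X$ and $B\in\alg_Y$ have norm at most one. At the cost of a factor $2$ we take $A$ self-adjoint. Put $\psi(s)=\omega_{H_\Lambda+sA}(B)-\omega_\Lambda(B)$ and $\phi(z)=\omega_\Lambda(\tau_z(A)B)$, where $\tau=\tau^{H_\Lambda}$. Then
\[
 -\psi'(0)=\int_0^1\phi(-\I u)\dd u-\omega_\Lambda(A)\omega_\Lambda(B),\qquad\chi(t):=\phi(t)-\phi(t-\I)=\omega_\Lambda([\tau_t(A),B]).
\]
We claim that
\[
 \frac{\phi(0)+\phi(-\I)}2-\int_0^1\phi(-\I u)\dd u=\I\int_0^\infty\frac{\chi(t)-\chi(-t)}{\e^{2\pi t}-1}\dd t .
\]
Indeed, $\phi$ is a finite linear combination of functions $\e^{\I\lambda z}$ with real $\lambda$. For each of these the claim is Legendre's formula $\int_0^\infty\frac{\sin\lambda t}{\e^{2\pi t}-1}\dd t=\frac14\coth\frac\lambda2-\frac1{2\lambda}$, and it is trivial for $\lambda=0$.

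As $[A,B]=0$, the left side equals $\Cov_\Lambda(A,B)+\psi'(0)$. Lemma~\ref{lem:response} bounds $\psi'(0)$. By Lemma~\ref{lem:LR}, \eqref{eq:osc} and \eqref{eq:matrix} applied to $\e^{4\abs tJ}-1$,
\[
 \abs{\chi(t)}\le\min\bigl\{2,\ 4\abs X\,F(d(X,Y))\,(\e^{4\abs t\,\norm\Psi_F}-1)\bigr\}.
\]
Now use $\min\{2,y\}\le2y^\kappa$. The resulting integral converges because $\kappa>0$ and $4\kappa\norm\Psi_F<2\pi$.
\end{proof}

\section{Local indistinguishability from uniform LPPL at the same rate}\label{sec:li}

\begin{proposition}
In the setting of Theorem~\ref{thm:rates}, $\cLP\le\cLI$.
\end{proposition}

We delete sites one at a time, as in \cite{BK,CMTW}. The loss in the rate is avoided by applying LPPL also to the weak terms of large diameter.

\begin{proof}
Let $c\in(0,b)$ be a rate of uniform LPPL, let $\theta\in(0,1/2)$, and put $a=\norm\Psi_b$. Let $B\in\alg_Y$ with $\norm B\le1$, and let $x\in\Lambda\setminus Y$. Write $H_\Lambda-H_{\Lambda\setminus\{x\}}=\sum_{r\ge0}V_r$, where $V_r$ collects the terms of diameter $r$ that contain $x$. Then $\norm{V_r}\le a\e^{-br}$ and $\sum_r\norm{V_r}\le a$. For $V_r\ne0$ define
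\[
 \psi_r(s)=\omega_{H_\Lambda-V_0-\dots-V_{r-1}-sV_r/\norm{V_r}}(B)-\omega_\Lambda(B).
\]
For $-1\le s\le\norm{V_r}+1$, the perturbation has norm at most $a+1$ and is supported within distance $r$ of $x$. Hence
\[
 \abs{\psi_r(s)}\le\mu_r:=h(a+1)\,(2r+1)^{n\nu}\,\abs Y^n\,\e^{-c(d(x,Y)-r)} .
\]
Lemma~\ref{lem:response} gives $\abs{\psi_r'}\le C_\theta\mu_r^{1-\theta}$ on $[0,\norm{V_r}]$. The increments $\psi_r(\norm{V_r})-\psi_r(0)$ telescope. Since $c<b$, we obtain
\[
 \abs{\omega_{\Lambda\setminus\{x\}}(B)-\omega_\Lambda(B)}\le\sum_{r\ge0}a\e^{-br}\,C_\theta\,\mu_r^{1-\theta}\le C\,\abs Y^n\,\e^{-(1-\theta)c\,d(x,Y)} .
\]
This bound is uniform in $\Lambda$, so we can apply it successively to the sites of $\Lambda\setminus\Lambda'$. Finally,
\[
 \sum_{x\in\Lambda\setminus\Lambda'}\e^{-(1-\theta)c\,d(x,Y)}\le C\,\abs Y\,\e^{-(1-2\theta)c\,d(Y,\Lambda\setminus\Lambda')} .
\]
Thus $(1-2\theta)c$ is a rate of local indistinguishability, and $\theta$ is arbitrarily small.
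\end{proof}

\section{Uniform decay of correlations from local indistinguishability at half the rate}\label{sec:dc}

\begin{proposition}
In the setting of Theorem~\ref{thm:rates}, $\cLI\le2\cDC$.
\end{proposition}

As in \cite[Theorem~31]{CMTW}, we restrict the system to neighbourhoods of $X$ and $Y$. We then use whatever decay of correlations is already known to suppress the terms that couple the two neighbourhoods. This improves the known rate until it reaches $\cLI/2$.

\begin{proof}
Let $c<b$ be a rate of local indistinguishability, let $c_0\in[0,b/2]$ be a rate of uniform decay of correlations, and let $\theta\in(0,1)$. We show that
\begin{equation}\label{eq:bootstrap}
 \cDC\ge\min\{(1-\theta)c/2,\ c_0+\theta b/2\}.
\end{equation}
This suffices. If $\cDC<c/2$, choose $\theta$ with $(1-\theta)c/2>\cDC$, and then a rate $c_0>\cDC-\theta b/2$. These choices contradict \eqref{eq:bootstrap}.

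\emph{Step 1: Geometry.} Let $d=d(X,Y)\ge1$. We write $\lesssim$ for inequalities that hold up to a factor polynomial in $\abs X$, $\abs Y$ and $d$, uniformly in $\Lambda$. Put
\[
 \ell=\lfloor(1-\theta)d/2\rfloor,\qquad\Delta=d-2\ell\ge\theta d,\qquad L=X_\ell,\qquad R=Y_\ell .
\]
Then $H_{L\cup R}=H_L+H_R+V$, where $V$ collects the terms meeting both $L$ and $R$, and $\norm V\lesssim\e^{-b\Delta}$. If $\norm V>1$, raising $1\lesssim\e^{-b\theta d}$ to the power $1/\theta$ gives $\Cov_\Lambda(X;Y)\le2\lesssim\e^{-bd}$. So we may assume $\norm V\le1$. Proposition~\ref{prop:qbp} gives $\eta$ with $\omega_{L\cup R}=\omega_0(\eta^*\cdot\eta)$, where $\omega_0=\omega_L\otimes\omega_R$, and $\norm{\eta-1}\lesssim\e^{-b\Delta}$.

\emph{Step 2: Decomposition of $\eta$.} Every term of $V$ meets $R$, so $\delta(V)\le2J1_R$. The Hamiltonians $H_L+H_R+sV$ with $s\in[0,1]$ are admissible. Hence $\delta(\eta)\le2\e^2MJ1_R$. For $0\le i\le\ell$ we have $d(X_i,R)\ge\Delta+\ell-i$, so \eqref{eq:osc} and \eqref{eq:matrix} give
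\[
 \norm{\eta-E_{X_i}\eta}\lesssim\e^{-b(\Delta+\ell-i)} .
\]
Let $X_{-1}=\emptyset$. Define $P_i=E_{X_{i-1}}-E_{X_i}$ for $0\le i\le\ell$, and $P_{\ell+1}=E_{X_\ell}$. These maps sum to the identity, have norm at most $2$, and satisfy $\norm{P_i(\eta-1)}\lesssim\e^{-b(\Delta+\ell-i)}$. Define $Q_j$ in the same way from $Y$. The maps $P_i$ and $Q_j$ commute, and $\eta_{ij}=P_iQ_j(\eta-1)$ acts trivially on $X_{i-1}\cup Y_{j-1}$. Taking the geometric mean of the bounds for $P_i$ and $Q_j$, and using $c_0\le b/2$, we get
\begin{equation}\label{eq:etaij}
 \eta=1+\sum_{i,j=0}^{\ell+1}\eta_{ij},\qquad\norm{\eta_{ij}}\lesssim\e^{-b\Delta}\,\e^{-c_0(2\ell-i-j)} .
\end{equation}

\emph{Step 3: Decay on both sides.} Let $A\in\alg_X$ and $B\in\alg_Y$ have norm at most one, and put $\bar A=A-\omega_L(A)$ and $\bar B=B-\omega_R(B)$. If $O,O'\in\alg_{L\cup R}$ act trivially on $X_{i-1}\cup Y_{j-1}$, then
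\begin{equation}\label{eq:twosided}
 \abs{\omega_0(O^*\bar A\bar BO')}\lesssim\norm O\,\norm{O'}\,\e^{-c_0(i+j)} .
\end{equation}
To see this for $i,j\ge1$, write the expectation as $(\lambda\otimes\lambda')(O^*O')$. Here $\lambda=\Cov_L(\,\cdot\,,A)$ is a functional on $\alg_{L\setminus X_{i-1}}$ of norm $\lesssim\e^{-c_0i}$, and $\lambda'=\Cov_R(\,\cdot\,,B)$ is a functional on $\alg_{R\setminus Y_{j-1}}$ of norm $\lesssim\e^{-c_0j}$. These norms are trace norms, so they multiply. If $i=0$, keep $\bar A$ inside the argument and take $\lambda=\omega_L$. The case $j=0$ is the same.

Now expand $\omega_{L\cup R}(\bar A\bar B)=\omega_0(\eta^*\bar A\bar B\eta)$ by \eqref{eq:etaij}. The term $\omega_0(\bar A\bar B)$ vanishes. A term containing one factor $\eta_{ij}$ is $\lesssim\e^{-b\Delta-2c_0\ell}$ by \eqref{eq:twosided}. For a term containing $\eta_{ij}$ and $\eta_{i'j'}$, apply \eqref{eq:twosided} with $\min\{i,i'\}$ and $\min\{j,j'\}$. It is then
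\[
 \lesssim\e^{-2b\Delta}\,\e^{-c_0(4\ell-\max\{i,i'\}-\max\{j,j'\})}\lesssim\e^{-b\Delta-2c_0\ell} .
\]
There are polynomially many terms, and $b\Delta+2c_0\ell=c_0d+(b-c_0)\Delta\ge(c_0+\theta b/2)d$.

\emph{Step 4: Return to $\Lambda$.} Local indistinguishability gives $\abs{\omega_\Lambda(\bar A\bar B)-\omega_{L\cup R}(\bar A\bar B)}\lesssim\e^{-c\ell}$ and $\abs{\omega_\Lambda(\bar A)}\lesssim\e^{-c\ell}$. Since $\Cov_\Lambda(A,B)=\Cov_\Lambda(\bar A,\bar B)$, we conclude that
\[
 \Cov_\Lambda(X;Y)\lesssim\e^{-(1-\theta)cd/2}+\e^{-(c_0+\theta b/2)d} .
\]
The polynomial in $d$ is absorbed by an arbitrarily small decrease of the rate. This proves \eqref{eq:bootstrap}, and completes the proof of Theorem~\ref{thm:rates}.
\end{proof}

\section{Locality and stability at high temperature}\label{sec:high}

We now prove Theorem~\ref{thm:high}. In this section $C$ denotes universal constants. We assume \eqref{eq:small} with $\eps_0=\eps/4$. The number $\eps\le1/32$ is fixed in Proposition~\ref{prop:contraction}, and the constants $C$ do not depend on it.

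\subsection{A generator that preserves KMS states}

The following construction is a variant of those in \cite{CKG,DLL}. We give the details because we need it for general KMS states. Let $\tau$ be a strongly continuous group of automorphisms of $\alg_\Lambda$ or of the quasi-local algebra. A state $\varphi$ is KMS if $\varphi(AB)=\varphi(B\tau_\I(A))$ for all $B$ and all entire $A$. The Gibbs state $\omega_H$ is KMS for $\tau^H$.

Fix a self-adjoint unitary on $\mathbb C^D$ with trace $0$ or $1$. Let $P\in\alg_{\{x\}}$ be its conjugate by a Haar unitary, and let $\Av$ be the average over $P$. By Schur's lemma, $A\mapsto\Av\,PAP$ acts on the traceless elements of $\alg_{\{x\}}$ as a scalar $1-\gamma$. The trace of this map is $(\Tr P)^2=1+(1-\gamma)(D^2-1)$, so $\gamma\ge1$. Thus
\begin{equation}\label{eq:depol}
 \Av\,PAP-A=-\gamma\,(A-E_{\{x\}}A).
\end{equation}
Write $P_t=\tau_t(P)$ and define the entire elements
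\[
 Q=\int_\R g(t)P_t\dd t,\qquad L=\tau_{\I/4}(Q),\qquad R=\int_\R\frac{\tau_u(L^*L)}{\cosh2\pi u}\dd u,\qquad T=\tau_{\I/4}(R).
\]
Their orbits are bounded in horizontal strips, and $Q$ and $R$ are self-adjoint. Integrating $\tau_z(L^*L)/\sinh2\pi z$ around the strip $\abs{\operatorname{Im}z}\le1/4$ shows that $T+T^*=L^*L$. Therefore
\begin{equation}\label{eq:gen}
 \cL_x(A)=\Av\bigl(L^*AL-T^*A-AT\bigr)=\Av\bigl(L^*[A,L]+[T,A]\bigr)
\end{equation}
is of Lindblad form. In finite volume, any sum of such terms generates a semigroup of unital completely positive maps, which are contractions in the operator norm.

\begin{lemma}\label{lem:invariance}
Every KMS state $\varphi$ of $\tau$ satisfies $\varphi\circ\cL_x=0$.
\end{lemma}

\begin{proof}
The KMS condition gives
\[
 \varphi(L^*AL-T^*A-AT)=\varphi\bigl(A\,(L\,\tau_\I(L^*)-\tau_\I(T^*)-T)\bigr).
\]
Here $L\,\tau_\I(L^*)=\tau_{\I/4}(Q)\tau_{3\I/4}(Q)=\tau_{\I/2}(L^*L)$, and $\tau_\I(T^*)+T=\tau_{3\I/4}(R)+\tau_{\I/4}(R)=\tau_{\I/2}(T+T^*)$. The two expressions are equal.
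\end{proof}

Since $\tau_z(Q)=\int g(t-z)P_t\dd t$, the generator involves only real times:
\begin{equation}\label{eq:kernel}
 \cL_x(A)=\Av\iint\Bigl(k_1(t,s)\,P_t\,[A,P_s]+k_2(t,s)\,[P_tP_s,A]\Bigr)\dd t\dd s,
\end{equation}
where
\[
 k_1(t,s)=g(t+\I/4)\,g(s-\I/4),\qquad k_2(t,s)=\int_\R\frac{g(t-u)\,g(s-u-\I/2)}{\cosh2\pi u}\dd u .
\]
The function $k=\abs{k_1}+\abs{k_2}$ is universal, and $\iint k(t,s)\,\e^{\abs t+\abs s}\dd t\dd s<\infty$. If primes refer to a second dynamics $\tau'$, then \eqref{eq:kernel} gives
\begin{equation}\label{eq:gendiff}
 \norm{(\cL'_x-\cL_x)(A)}\le2\norm A\,\Av\iint k(t,s)\bigl(\norm{P'_t-P_t}+\norm{P'_s-P_s}\bigr)\dd t\dd s .
\end{equation}
For the trivial dynamics we have $L=P$ and $T=1/2$, so the generator is \eqref{eq:depol}. For the dynamics of an admissible Hamiltonian, $\norm{P_t-P}\le2\eps\abs t$. In that case \eqref{eq:gendiff} yields
\begin{equation}\label{eq:neardepol}
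 \norm{\cL_x(A)+\gamma(A-E_{\{x\}}A)}\le C\eps\norm A .
\end{equation}

\subsection{A second-order Lieb-Robinson bound}

Fix $\Lambda\Subset\Z^\nu$ and restrict $J$ and $\tilde J$ to $\Lambda$. A \emph{weight} is a vector $w\ge0$ on $\Lambda$ with $\tilde Jw\le\eps w$. With $w(Z)=\sum_{y\in Z}w_y$, a weight satisfies
\begin{equation}\label{eq:weight}
 \sum_{Z\subset\Lambda:\,x\in Z}\abs Z\,\norm{\Psi(Z)}\,w(Z)\le\eps\,w_x .
\end{equation}
By \eqref{eq:small}, constant vectors are weights. Given a weight, define the seminorm
\[
 \iota(O)=\sup\bigl\{\norm{[O,A]}:A\in\alg_\Lambda,\ \delta(A)\le w\bigr\}.
\]
It is invariant under conjugation by single-site unitaries, and $\iota(OO')\le\iota(O)\norm{O'}+\norm O\,\iota(O')$. We have $\iota(U)\le w_x$ for unitary $U\in\alg_{\{x\}}$, and $\iota(O)\le2\norm O\,w(Z)$ for $O\in\alg_Z$ by \eqref{eq:osc}. For admissible $H$, Lemma~\ref{lem:LR} and $Jw\le\eps w$ give
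\begin{equation}\label{eq:iotaLR}
 \iota(\tau^H_t(O))\le\e^{4\eps\abs t}\iota(O).
\end{equation}
It follows that the generator of an admissible Hamiltonian satisfies
\begin{equation}\label{eq:genbound}
 \iota(L),\ \iota(L^*)\le Cw_x,\qquad\norm{\cL_x(A)}\le Cw_x\quad\text{if }\delta(A)\le w .
\end{equation}
Second derivatives are measured by
\[
 \iota_x(O)=\sup\bigl\{\iota(UOU^*-O):U\in\alg_{\{x\}}\text{ unitary}\bigr\},\qquad N(O)=\sum_{x\in\Lambda}\bigl(\iota_x(O)+2w_x\delta_x(O)\bigr).
\]

\begin{lemma}\label{lem:second}
If $H$ is admissible and $O\in\alg_Z$, then $N(\tau_t^H(O))\le8\,\e^{8\eps\abs t}\,\norm O\,\abs Z\,w(Z)$.
\end{lemma}

\begin{proof}
At $t=0$ only the sites of $Z$ contribute to $N$. For these, $\iota_x(O)\le4\norm O\,w(Z)$ and $\delta_x(O)\le2\norm O$. Hence $N(O)\le8\norm O\,\abs Z\,w(Z)$.

Let $O_t=\tau_t^H(O)$, and take $t\ge0$ by symmetry. As in \eqref{eq:osc}, the invariance of $\iota$ gives $\iota(O_u-E_SO_u)\le\sum_{y\in S}\iota_y(O_u)$. For $W\in\alg_S$ we have $[W,O_u]=[W,O_u-E_SO_u]$, so the Leibniz rule yields
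\begin{equation}\label{eq:iotacomm}
 \iota([W,O_u])\le2\norm W\sum_{y\in S}\bigl(\iota_y(O_u)+2w(S)\,\delta_y(O_u)\bigr).
\end{equation}
Apply $\iota$ to \eqref{eq:duhamelU}, and use \eqref{eq:WZ}, \eqref{eq:iotaLR} for $H'$, and \eqref{eq:iotacomm}. This gives
\[
 \iota_x(O_t)\le\e^{4\eps t}\iota_x(O)+4\int_0^t\e^{4\eps(t-u)}\sum_{S\ni x}\norm{\Psi(S)}\sum_{y\in S}\bigl(\iota_y(O_u)+2w(S)\,\delta_y(O_u)\bigr)\dd u .
\]
Summing over $x$ counts each set $S$ exactly $\abs S$ times. By \eqref{eq:small} and \eqref{eq:weight},
\[
 \sum_y\sum_{S\ni y}\abs S\,\norm{\Psi(S)}\bigl(\iota_y(O_u)+2w(S)\,\delta_y(O_u)\bigr)\le\eps N(O_u).
\]
Lemma~\ref{lem:LR} and the symmetry of $J$ also give $\sum_xw_x\delta_x(O_t)\le\e^{4\eps t}\sum_xw_x\delta_x(O)$. Together,
\[
 N(O_t)\le\e^{4\eps t}N(O)+4\eps\int_0^t\e^{4\eps(t-u)}N(O_u)\dd u,
\]
and Gr\"onwall's lemma gives $N(O_t)\le\e^{8\eps t}N(O)$.
\end{proof}

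We use this to bound the change of the whole generator under a change of the Hamiltonian. The parameter $m$ below will accommodate perturbations of arbitrary norm.

\begin{lemma}\label{lem:change}
Let $H$ be admissible and $H'\in\alg_\Lambda$ self-adjoint, with dynamics $\tau,\tau'$ and generators $\cL_x,\cL'_x$. Let $S\subset\Lambda$, $m\ge0$ and $W=\sum_ZW_Z$ with $W_Z\in\alg_Z$. Assume that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $H'-H-W$ commutes with $\tau_t(\alg_{\{x\}})$ for all $x\in S$ and $t\in\R$;
\item $\iota(\tau'_t(O))\le\e^{4\eps\abs t}\bigl(\iota(O)+m\norm O\bigr)$ for all $O\in\alg_\Lambda$ and $t\in\R$.
\end{enumerate}
Then, for every $A$ with $\delta(A)\le w$,
\[
 \sum_{x\in S}\norm{(\cL'_x-\cL_x)(A)}\le C\,\Sigma,\qquad\Sigma:=\sum_Z\norm{W_Z}\,\abs Z\,\bigl(w(Z)+m\bigr).
\]
\end{lemma}

\begin{proof}
Fix a unitary $P^x\in\alg_{\{x\}}$ for each $x\in S$, and put $q_x(O)=\iota(O)+(w_x+m)\norm O$. By \eqref{eq:duhamel} and (i),
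\[
 \Delta^x_t:=\tau'_t(P^x)-\tau_t(P^x)=\I\sum_Z\int_0^t\tau'_{t-u}\tau_u\bigl([\tau_{-u}(W_Z),P^x]\bigr)\dd u .
\]
By (ii) and \eqref{eq:iotaLR}, the map $\tau'_{t-u}\tau_u$ increases $q_x$ by a factor of at most $2\e^{4\eps\abs t}$. From $[O,P^x]=(O-P^xO(P^x)^*)P^x$ we get
\[
 \sum_xq_x([O,P^x])\le\sum_x\bigl(\iota_x(O)+(2w_x+m)\delta_x(O)\bigr)=N(O)+m\sum_x\delta_x(O).
\]
For $O=\tau_{-u}(W_Z)$, Lemmas~\ref{lem:second} and~\ref{lem:LR} bound this by $8\e^{8\eps\abs u}\norm{W_Z}\,\abs Z\,(w(Z)+m)$. Therefore
\begin{equation}\label{eq:sumq}
 \sum_{x\in S}q_x(\Delta^x_t)\le16\,\abs t\,\e^{12\eps\abs t}\,\Sigma .
\end{equation}

Now drop the superscript $x$. Both $\iota(P_t)$ and $\iota(P'_t)$ are at most $\e^{4\eps\abs t}(w_x+m)$. The two integrands in \eqref{eq:kernel} change by
\begin{align*}
 \norm{P'_t[A,P'_s]-P_t[A,P_s]}&\le\norm{\Delta_t}\,\iota(P'_s)+\iota(\Delta_s),\\
 \norm{[P'_tP'_s-P_tP_s,A]}&\le\iota(\Delta_t)+\norm{\Delta_t}\,\iota(P'_s)+\iota(P_t)\norm{\Delta_s}+\iota(\Delta_s).
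\end{align*}
Each right side is at most $\e^{4\eps(\abs t+\abs s)}\bigl(q_x(\Delta_t)+q_x(\Delta_s)\bigr)$. By \eqref{eq:sumq} and $\eps\le1/32$, its sum over $x\in S$ is at most $C\e^{\abs t+\abs s}\Sigma$. Integrating against $k$ and averaging over the $P^x$ proves the claim.
\end{proof}

\subsection{Contraction of oscillations}

\begin{proposition}\label{prop:contraction}
There is a universal $\eps\in(0,1/32]$ such that the following holds. Let $H$ be admissible, $\cL=\sum_{x\in\Lambda}\cL_x$ and $A_t=\e^{t\cL}(A)$. If $w$ is a weight and $\delta(A)\le w$, then
\[
 \delta(A_t)\le\e^{-t/2}\,w\quad\text{for all }t\ge0,\qquad\text{and}\qquad\lim_{t\to\infty}A_t=\omega_H(A)\,1 .
\]
\end{proposition}

\begin{proof}
We may assume $w>0$, by adding a constant to $w$ and letting it tend to zero at the end. Put $\lambda(t)=\max_x\delta_x(A_t)/w_x$. Fix $z\in\Lambda$ and a unitary $U\in\alg_{\{z\}}$, and let $H'=UHU^*$. The distribution of $P$ is invariant under conjugation by $U$, so $U\cL(O)U^*=\cL'(UOU^*)$. Hence $D_t=UA_tU^*-A_t$ satisfies
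\[
 \frac{\mathrm d}{\mathrm dt}D_t=\Bigl(\sum_{x\ne z}\cL'_x-\gamma\Bigr)(D_t)+(\cL'_z+\gamma)(D_t)+(\cL'-\cL)(A_t).
\]
Since $E_{\{z\}}D_t=0$, the second term has norm at most $C\eps\lambda(t)w_z$ by \eqref{eq:neardepol}. For the third, apply Lemma~\ref{lem:change} with $S=\Lambda$, $m=0$ and $W=H'-H$. By \eqref{eq:WZ} and \eqref{eq:weight}, $\Sigma\le2\eps w_z$, so this term is also at most $C\eps\lambda(t)w_z$. The operator in the first term generates a semigroup of norm at most $\e^{-\gamma t}\le\e^{-t}$. We apply Duhamel's formula, divide by $w_z$ and take the supremum over $U$ and $z$, to find
\[
 \lambda(t)\le\e^{-t}+C\eps\int_0^t\e^{-(t-u)}\lambda(u)\dd u .
\]
Thus $\lambda(t)\le\e^{-(1-C\eps)t}$, and we choose $\eps$ with $C\eps\le1/2$. By \eqref{eq:osc}, the distance of $A_t$ from the multiples of $1$ tends to zero. Since $\omega_H(A_t)=\omega_H(A)$ by Lemma~\ref{lem:invariance}, the limit is $\omega_H(A)1$.
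\end{proof}

\subsection{Proof of Theorem~\ref{thm:high}}

For a local observable $B$, define $w^B=\sum_{k\ge0}(\tilde J/\eps)^k\delta(B)$ on all of $\Z^\nu$. This vector is summable and satisfies $\tilde Jw^B\le\eps w^B$, so its restriction to any $\Lambda$ is a weight. Since $G=\sum_k(2\tilde J/\eps)^k$, we have $\delta(B)\le w^B\le G\delta(B)$.

\paragraph{(a) Decay of correlations.} Take $H=H_\Lambda$. From \eqref{eq:gen} and $T+T^*=L^*L$,
\[
 \Gamma_x(A,B):=\cL_x(AB)-\cL_x(A)B-A\cL_x(B)=\Av\,[L^*,A]\,[B,L].
\]
Lemma~\ref{lem:invariance} gives $\frac{\mathrm d}{\mathrm dt}\omega_\Lambda(A_tB_t)=-\sum_x\omega_\Lambda(\Gamma_x(A_t,B_t))$. By Proposition~\ref{prop:contraction} and \eqref{eq:genbound},
\[
 \abs{\Cov_\Lambda(A,B)}\le\int_0^\infty\sum_x\norm{\Gamma_x(A_t,B_t)}\dd t\le C\sum_xw^A_xw^B_x\le C\sum_{k\ge0}(k+1)\,\delta(A)\cdot(\tilde J/\eps)^k\delta(B).
\]
The claim follows from $k+1\le2^k$.

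\paragraph{(b), (c) LPPL and local indistinguishability.} Let $w=w^B$. Take $H=H_{\Lambda\setminus X}$, regarded as an admissible Hamiltonian on $\Lambda$, and $H'=H_\Lambda+V$. Let $W=H_\Lambda-H_{\Lambda\setminus X}$ be the sum of the terms $\Psi(Z)$ that meet $X$, and let $S=\Lambda\setminus X$. Condition (i) of Lemma~\ref{lem:change} holds, because $H'-H-W=V\in\alg_X$ and $\tau$ preserves $\alg_S$.

If $V=0$, then $H'$ is admissible and (ii) holds with $m=0$. In general, (ii) holds with $m=2w(X)$. To see this, let $\delta(A)\le w$ and $A^0=E_XA\in\alg_S$. Then $\norm{A-A^0}\le w(X)$, $\delta(\tau_u(A^0))\le\e^{4\eps\abs u}w$ and $[V,\tau_u(A^0)]=0$. By \eqref{eq:osc} and \eqref{eq:weight}, $\norm{[W,\tau_u(A^0)]}\le2\eps\e^{4\eps\abs u}w(X)$. So \eqref{eq:duhamel} gives
\[
 \norm{\tau'_t(A)-\tau_t(A^0)}\le w(X)+2\eps\,w(X)\int_0^{\abs t}\e^{4\eps u}\dd u\le\e^{4\eps\abs t}w(X).
\]
Hence $\norm{[\tau'_t(O),A]}=\norm{[O,\tau'_{-t}(A)]}\le\e^{4\eps\abs t}\bigl(\iota(O)+2w(X)\norm O\bigr)$, which is (ii).

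By \eqref{eq:small} and \eqref{eq:weight}, $\Sigma\le\eps\,(w(X)+m\abs X)$. Let $B_t=\e^{t\cL}(B)$, with the generator of $H$. Proposition~\ref{prop:contraction} and $\omega_{H'}\circ\cL'_x=0$ give
\[
 \omega_H(B)-\omega_{H'}(B)=\int_0^\infty\omega_{H'}\Bigl(\sum_{x\in X}\cL_x(B_t)+\sum_{x\in S}(\cL_x-\cL'_x)(B_t)\Bigr)\dd t .
\]
Since $\delta(B_t)\le\e^{-t/2}w$, we conclude from \eqref{eq:genbound} and Lemma~\ref{lem:change} that
\[
 \abs{\omega_H(B)-\omega_{H'}(B)}\le C\,\bigl(w(X)+m\abs X\bigr).
\]
For $V=0$ this is (c). Using it once with $V$ and once with $0$ gives (b).

\paragraph{(d) Uniqueness.} Let $B\in\alg_\Lambda$ and $\Lambda\subset\Lambda_1\Subset\Z^\nu$. By \eqref{eq:duhamel}, \eqref{eq:osc} and Lemma~\ref{lem:LR},
\[
 \norm{\tau_t^{H_{\Lambda_1}}(B)-\tau_t^{H_\Lambda}(B)}\le2\abs t\sum_{x\notin\Lambda}\bigl(J\e^{4\abs tJ}\delta(B)\bigr)_x .
\]
The right side is the tail of a convergent series. So the finite-volume dynamics converge strongly, locally uniformly in $t$, to a strongly continuous group $\tau$. Consequently, every weak$^*$ limit point of the states $\omega_\Lambda$ is a KMS state for $\tau$; see \cite[Sections~5.3 and~6.2]{BR}.

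Let $\varphi$ be any KMS state for $\tau$, and let $B$ be local. Let $\cL_x$ and $\cL_x^\Lambda$ be the generators built from $\tau$ and $\tau^{H_\Lambda}$, and let $B^\Lambda_t$ be the evolution of $B$ under $\sum_{x\in\Lambda}\cL_x^\Lambda$. Then
\[
 \omega_\Lambda(B)-\varphi(B)=\int_0^\infty\sum_{x\in\Lambda}\varphi\bigl(\cL^\Lambda_x(B^\Lambda_t)\bigr)\dd t .
\]
Each summand is bounded by $C\e^{-t/2}w^B_x$, uniformly in $\Lambda$. By Lemma~\ref{lem:invariance} it is also bounded by $\norm{(\cL_x^\Lambda-\cL_x)(B_t^\Lambda)}$. For fixed $x$ and $t$ this tends to zero as $\Lambda\nearrow\Z^\nu$, by \eqref{eq:gendiff} and $\norm{B_t^\Lambda}\le\norm B$. Dominated convergence gives $\varphi(B)=\lim_\Lambda\omega_\Lambda(B)$, so $\varphi$ is unique.\qed

\section{Failure of decay of correlations without a prefactor}\label{sec:example}

The example rests on a weak term that flips many spins at once. It creates a rare event that is seen simultaneously in two distant regions. Among many independent copies, such an event becomes likely.

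\begin{proof}[Proof of Theorem~\ref{thm:example}]
For odd $\ell$, an \emph{$\ell$-block} is a translate of $Z=X\cup Y$, where $X=\{1,\dots,\ell\}^\nu$ and $Y=X+(2\ell,0,\dots,0)$. Put $m=\ell^\nu$ and $\lambda=\e^{-b(\nu+2)\ell}/(2m)$. Place infinitely many $\ell$-blocks in $\Z^\nu$ for every odd $\ell$, so that each $\ell$-block has distance at least $\ell$ from all other blocks. Define
\[
 \Psi(\{x\})=-\sigma^3_x\quad\text{for every site }x,\qquad\Psi(Z)=\lambda\prod_{x\in Z}\sigma^1_x\quad\text{for every $\ell$-block }Z,
\]
and let all other terms vanish. Since $\abs Z=2m$ and $\diam Z\le(\nu+2)\ell$, we have $\norm\Psi_b\le2$.

Fix $\beta>0$ and consider one $\ell$-block. Let $\mathbb P$ be the distribution of the $\sigma^3$-configuration $s\in\{\pm1\}^Z$ in the state $\omega_Z$. Let $\mathbb P_0$ be the same distribution for $\lambda=0$, under which the spins are independent with mean $\tanh\beta$. Put $u=\sum_{x\in Z}s_x$ and $E=\sqrt{u^2+\lambda^2}$. On the span of the configurations $s$ and $-s$, the Hamiltonian acts as $\bigl(\begin{smallmatrix}-u&\lambda\\ \lambda&u\end{smallmatrix}\bigr)$. So these configurations have Gibbs weights
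\begin{equation}\label{eq:weights}
 \cosh\beta E\pm\frac uE\sinh\beta E .
\end{equation}
Let $\mathsf A$ and $\mathsf B$ be the events that the magnetization is negative in $X$ and in $Y$, respectively. Put $p=\mathbb P(\mathsf A)$ and $q=\mathbb P(\mathsf A\mathbin\triangle\mathsf B)$. Hoeffding's inequality gives $\mathbb P_0(\mathsf A)=\mathbb P_0(\mathsf B)\le\e^{-m(\tanh\beta)^2/2}$.

As $m$ is odd, $\mathsf A\mathbin\triangle\mathsf B$ is invariant under $s\mapsto-s$. The pair $\{s,-s\}$ has total weight $2\cosh\beta E$, and $\cosh\beta u\le\cosh\beta E\le\e^{\beta\lambda}\cosh\beta u$. Hence
\[
 q\le\e^{\beta\lambda}\,\mathbb P_0(\mathsf A\mathbin\triangle\mathsf B)\le2\,\e^{\beta\lambda}\,\e^{-m(\tanh\beta)^2/2} .
\]
On the other hand, exactly one of $s$ and $-s$ lies in $\mathsf A$. By \eqref{eq:weights}, its probability conditioned on the pair is at least $\frac12(1-\abs u/E)\ge\lambda^2/(4E^2)$. Since $E^2\le5m^2$,
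\[
 p\ge\frac{\lambda^2}{20m^2}=\frac{\e^{-2b(\nu+2)\ell}}{80\,m^4} .
\]
Because $m=\ell^\nu$ with $\nu\ge2$, it follows that $q/p\to0$ as $\ell\to\infty$. Also $p\to0$, since Proposition~\ref{prop:qbp} gives $\abs{p-\mathbb P_0(\mathsf A)}\le\e^{4\beta\lambda}-1$.

Now let $\Lambda$ be a union of $K=\lceil(\log2)/p\rceil$ many $\ell$-blocks. They are independent under $\omega_\Lambda$. Let $A$ be the diagonal observable that equals $-1$ if $\mathsf A$ occurs in at least one block, and $+1$ otherwise. Define $B$ in the same way from $\mathsf B$. Both have norm one, and their supports are at distance at least $\ell$. As $\ell\to\infty$,
\[
 \omega_\Lambda(A)=2(1-p)^K-1\to0\qquad\text{and}\qquad\omega_\Lambda(AB)\ge1-2Kq\to1 .
\]
Thus $\Cov_\Lambda(A,B)\to1$.
\end{proof}

\end{document}
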